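\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[$N$-body Strichartz estimates]{Global Strichartz estimates for $N$-body Schr\"odinger operators with large potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global in time Strichartz estimates, in the variable of one particle, for $N$-body Schr\"odinger operators in dimensions $d\geq3$. The pair potentials are arbitrary real functions of size $O((1+|x|)^{-2})$. We make no assumption on their smallness, sign, or regularity, or on the eigenvalues and resonances of the subsystems. The estimates hold in the interior of the range of exponents of the free equation, and on the admissible line they hold with a logarithmic loss. We also show that the decay rate of the potentials is optimal.
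\end{abstract}

\maketitle

\section{Introduction}

The dispersion of a quantum system can be measured by space-time norms of its wave function. We study such norms for $N$ particles in $\R^d$, $d\geq3$, governed by the operator
\begin{equation}\label{H}
H=H_0+\sum_{i<j}V_{ij}(x_i-x_j),\qquad H_0=-\sum_{i=1}^N\frac1{2m_i}\Delta_{x_i},
\end{equation}
on $L^2(\R^{Nd})$, with masses $m_i>0$ and real potentials $V_{ij}$. To follow one particle, say the first, one uses the spaces
\[
X_p=L^p_{x_1}L^2_{x_2,\ldots,x_N}.
\]
Thus $\|\psi\|_{X_p}^2$ is the $L^{p/2}$ norm of the probability density of this particle. For $q,p\in[2,\infty]$ let
\[
\sigma(q,p)=\frac d2-\frac dp-\frac2q.
\]
The pair $(q,p)$ is called \emph{admissible} if $\sigma(q,p)=0$. The Strichartz estimates, with the endpoint due to M.~Keel and T.~Tao \cite{KT}, and Minkowski's inequality give
\begin{equation}\label{free}
\|e^{-itH_0}\psi\|_{L^q(\R;X_p)}\leq C\|\psi\|_{L^2}
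\end{equation}
for admissible pairs. If $\sigma(q,p)>0$, the same bound holds for data in the Sobolev space $W^{\sigma,2}$, $\sigma>\sigma(q,p)$. By scaling, there is no such bound unless $\sigma\geq\sigma(q,p)\geq0$.

For one particle in an external potential, estimates of this type require a projection onto the continuous spectrum and a condition at zero energy, see \cite{JSS}, \cite{RoSc}, \cite{BPST}. For the operator \eqref{H} no projection should be needed, since a bound cluster still spreads with its center of mass. On the other hand, the spectral analysis is much harder. Subsystems may have embedded eigenvalues, threshold resonances, and infinitely many bound states, even if the potentials have compact support. Asymptotic completeness, proved by I.~M.~Sigal and A.~Soffer \cite{SS} and G.~M.~Graf \cite{Gr}, describes each solution for large times, but it does not give bounds that are uniform in the data.

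For weak potentials these difficulties are absent, as was shown by R.~Iorio and M.~O'Carroll \cite{IO}. In this regime Y.~Hong \cite{Ho} proved \eqref{free} with $H$ in place of $H_0$, for potentials that are small in $L^{d/2,\infty}$. Related estimates were obtained for two-body operators in \cite{CGMZ}, and for small potentials on waveguides and tori in \cite{Zh} and \cite{HYZZ}. Large potentials were treated on short time intervals by K.~Yajima \cite{Yj}. For repulsive forces there are also estimates of Morawetz type, due to M.~Grillakis and D.~Margetis \cite{GM}. The problem of removing the smallness assumption from Hong's theorem is raised by Z.~Zhao in \cite[Section 5]{Zh}.

In this paper we solve this problem for every $N$, up to the boundary of the range of exponents. The main result is Theorem \ref{main}. Our only assumption is that
\begin{equation}\label{V}
|V_{ij}(x)|\leq C_0\langle x\rangle^{-2},\qquad \langle x\rangle=(1+|x|^2)^{1/2},
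\end{equation}
for some $C_0<\infty$. The constants below may depend on $d$, $N$, the masses, $C_0$, and the exponents. We begin with an estimate on the admissible line, which includes the endpoint $q=2$.

\begin{theorem}\label{logthm}
Assume \eqref{V}, and let $(q,p)$ be admissible and $T,E\geq1$. Then
\begin{equation}\label{logest}
\|e^{-itH}\psi\|_{L^q([0,T];X_p)}\leq C[\log(2+TE)]^{6N}\|\psi\|_{L^2}
\end{equation}
for any $\psi$ in the range of the spectral projection $\mathbf 1_{(-\infty,E]}(H)$.
\end{theorem}

The second theorem is a weak form of the dispersive inequality.

\begin{theorem}\label{decay}
Assume \eqref{V}, and let $\gamma=11^{-N}$. For any $z,z'\in\R^d$ and $t\in\R$,
\begin{equation}\label{decayest}
\|\mathbf 1_{\{|x_1-z'|\leq1\}}e^{-itH}\psi\|_{L^2}\leq C\langle t\rangle^{-\gamma}\big(\|\psi\|_{W^{1,2}}+\|\,|x_1-z|\psi\|_{L^2}\big).
\end{equation}
\end{theorem}

The value of $\gamma$ is of no importance. What matters is that the weight in \eqref{decayest} involves only the first particle. The others may be anywhere, and may be aimed at it. Together these two theorems lead to global bounds.

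\begin{theorem}\label{main}
Assume \eqref{V}. If $2<q<\infty$, $2\leq p\leq\infty$, and $\sigma>\sigma(q,p)>0$, then
\begin{equation}\label{mainest}
\|e^{-itH}\psi\|_{L^q(\R;X_p)}\leq C\|\psi\|_{W^{\sigma,2}}
\end{equation}
for any $\psi\in W^{\sigma,2}(\R^{Nd})$.
\end{theorem}

The conditions on $q$, $p$, and $\sigma$ are those of the free equation with strict inequalities. We do not know whether the logarithm in \eqref{logest} can be removed. Thus, on the admissible line itself, our result is weaker than what \cite{Ho} gives for small potentials.

These estimates do not follow just from the free motion of the center of mass. The internal motion of a cluster can cancel the spreading of its center, and this happens as soon as \eqref{V} is relaxed to a slower power.

\begin{proposition}\label{example}
Let $0<\mu<2$, $N=2$, $m_1=m_2=1/4$, and $\delta=(2-\mu)/(6+5\mu)$. There are a smooth real potential with $|V_{12}(x)|\leq C\langle x\rangle^{-\mu}$, times $T_j\to\infty$, and a sequence $\psi_j$, bounded in every space $W^{\sigma,2}$, such that
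\begin{equation}\label{lower}
\|e^{-itH}\psi_j\|_{L^q([0,T_j];X_p)}\geq c\,T_j^{\delta/q-\sigma(q,p)/2}
\end{equation}
whenever $\sigma(q,p)\geq0$. In particular, Theorems \ref{logthm} and \ref{main} both fail for this potential.
\end{proposition}

The case $d=3$, $q=p=4$ of Theorem \ref{main} is a bound of interaction Morawetz type, with no repulsivity assumption.

\begin{corollary}
Assume $d=3$ and \eqref{V}, and let $n(t,x_1)$ be the density of the first particle in the state $e^{-itH}\psi$. Then, for any $\sigma>1/4$,
\[
\int_\R\int_{\R^3}n(t,x_1)^2\,dx_1dt\leq C\|\psi\|_{W^{\sigma,2}}^4.
\]
\end{corollary}

We prove Theorem \ref{logthm} by induction on $N$. On the time scale $\tau$ we distinguish two regions. If the system has diameter $O(\sqrt\tau)$, the center of mass gives the free dispersive bound, whatever the internal dynamics. Otherwise the system splits into clusters that interact weakly, and the induction hypothesis applies. The cost of this splitting is estimated in Section \ref{comm}, using the convex function of Graf \cite{Gr} (see also \cite{Ya}, \cite{DG}) and a bounded function of the associated conjugate operator, in the spirit of T.~Kato \cite{Ka} and \cite{SS}. The strong part of the potentials commutes with this operator, which is why no spectral information is needed. We work with norms of the type introduced by J.~Bourgain \cite{Bo}. For the Laplacian, the localization of such norms at the scale given by the uncertainty principle was used by B.~Haberman and D.~Tataru \cite{HT}.

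The induction is carried out in Section \ref{prooflog}. Section \ref{proofdecay} contains the proof of Theorem \ref{decay}, by J.~Cook's method \cite{Co} and a choice of scale. In Section \ref{proofmain} we deduce Theorem \ref{main} by dyadic interpolation, as in P.~Tomas \cite{To}. The idea of trading an arbitrarily small loss against a weak decay estimate is familiar from \cite{Ta}. Proposition \ref{example} is proved in Section \ref{examples}.

\section{The commutators $[H_0,\chi]$}\label{comm}

Assume $N\geq2$. We give $\R^{Nd}$ the scalar product $\sum2m_i\,x_i\cdot x_i'$, so that $H_0=-\Delta$. Let $Y=\{y:\sum m_iy_i=0\}$, and write $x_i=\bar x+y_i$, where $\bar x$ is the center of mass and $y\in Y$. Functions on $Y$ are regarded as functions of $x$. The norm $\|\cdot\|$ is the $L^2$ norm.

For a partition $b$ of $\{1,\ldots,N\}$ into $\#b$ clusters, let $Y_b$ be the set of $y\in Y$ such that $y_i=y_j$ whenever $i,j$ lie in the same cluster. Let $y_b$ be the orthogonal projection of $y$ on $Y_b$, and $y^b=y-y_b$. A pair $\alpha=\{i,j\}$ is identified with the partition that joins only $i$ and $j$, and $\alpha\subset b$ means that $\alpha$ lies in a cluster of $b$. Then $|y^\alpha|$ is a constant multiple of $|y_i-y_j|$, and
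\[
\max_{\alpha\subset b}|y^\alpha|\leq|y^b|\leq C\max_{\alpha\subset b}|y^\alpha|.
\]

We call $\chi\in C^\infty(Y)$ \emph{flat}, with constant $\kappa>0$, if $\nabla\chi(y)\in Y_\alpha$ for every pair $\alpha$ and every $y$ with $|y^\alpha|\leq\kappa$. The flat functions form an algebra that is invariant under dilations. The following lemma is a version of the construction in \cite{Gr}. We write $g''[\xi]$ for the Hermitian form defined by the Hessian of $g$.

\begin{lemma}\label{graf}
Let $\kappa>0$.

(a) There is a convex function $g$ on $Y$, flat with some constant $r>0$, whose derivatives of all positive orders are bounded, such that
\begin{equation}\label{loglip}
|\partial_eg''[\xi]|\leq C(\log M)^2g''[\xi]+CM^{-1}|\xi|^2
\end{equation}
for any $M\geq2$ and any unit vector $e\in Y$.

(b) If $\chi\in C_0^\infty(Y)$ is flat with constant $\kappa$, then on the support of $\chi$
\begin{equation}\label{hess}
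|\nabla g\cdot\xi|^2+|\nabla\chi\cdot\xi|^2\leq C_\chi\,g''[\xi].
\end{equation}

(c) There is a map $\Phi:Y\to Y$ with flat components and $|\Phi(y)-y|\leq\kappa$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{graf}]
For a small $\nu>0$, with $2\sqrt\nu\leq\kappa$, let
\[
g_0(y)=\max_b\big(|y_b|^2+\nu^{\#b}\big)^{1/2}.
\]
This function is convex and Lipschitz. A partition $b$ attains the maximum exactly when it maximizes $\nu^{\#b}-|y^b|^2$. Comparison with the partition into singletons then gives $|y^b|^2<\nu^{\#b}$. If also $|y^\alpha|^2\leq\nu^N$, then $\alpha\subset b$. Otherwise the partition $b'$ obtained by joining the two clusters that meet $\alpha$ would satisfy
\[
\nu^{\#b'}-|y^{b'}|^2\geq\nu^{\#b-1}-C\nu^{\#b}>\nu^{\#b}.
\]
Thus $g_0$ depends only on $y_\alpha$ in the set $\{|y^\alpha|\leq2r\}$, where $r=\nu^{N/2}/2$.

Let $\varphi(y)=c\exp(-1/(r^2-|y|^2))$ for $|y|<r$ and $\varphi(y)=0$ otherwise, with $\int\varphi=1$. Then $g=g_0*\varphi$ is convex and flat with constant $r$, and its derivatives are bounded. Considering separately the points where $(r^2-|y|^2)^{-1}$ is smaller or larger than $2\log M$, we see that
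\[
|\nabla\varphi|\leq C(\log M)^2\varphi+CM^{-1}\mathbf 1_{\{|y|\leq r\}}.
\]
Since $g_0''[\xi]$ is a positive measure, with mass at most $C|\xi|^2$ on each ball of radius $r$, this gives \eqref{loglip}.

Let $Z_b$ be the open set where $b$ is the only maximizer, and $\pi_b=\mathbf 1_{Z_b}*\varphi$. The sets $Z_b$ cover $Y$ up to a null set, so $\sum\pi_b=1$. On $Z_b$ we have $|\nabla g_0\cdot\xi|\leq|\xi_b|$ and $g_0''[\xi]\geq\nu^Ng_0^{-3}|\xi_b|^2$. Hence, on any compact set,
\[
|\nabla g\cdot\xi|^2\leq\sum_b\pi_b|\xi_b|^2\leq Cg''[\xi].
\]
If $\pi_b(y)>0$ then $|y^b|\leq\sqrt\nu+r\leq\kappa$, so $\nabla\chi(y)\in\bigcap_{\alpha\subset b}Y_\alpha=Y_b$. Therefore $|\nabla\chi\cdot\xi|^2\leq|\nabla\chi|^2\sum\pi_b|\xi_b|^2$, which proves (b). For (c) we take
\[
\Phi=\tfrac12\nabla(g_0^2*\varphi)=y-\sum_b(y^b\mathbf 1_{Z_b})*\varphi.\qedhere
\]
\end{proof}

\begin{lemma}\label{partition}
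There are flat functions $\chi_0,\ldots,\chi_n\in C_0^\infty(Y)$ and partitions $b_1,\ldots,b_n$ with $\#b_l\geq2$, such that $\chi_0=1$ near $0$,
\[
\chi_0(y/2)-\chi_0(y)=\chi_1(y)+\ldots+\chi_n(y),
\]
and $|y^\alpha|\geq c>0$ on the support of $\chi_l$ whenever $l\geq1$ and $\alpha\not\subset b_l$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{partition}]
By composing a bump function with $\Phi$, we obtain a flat function equal to $1$ near a given point and supported in a given neighborhood of it. We choose $\chi_0$ in this way. The support of $f(y)=\chi_0(y/2)-\chi_0(y)$ is compact and avoids $0$. At each of its points, the relation $y_i=y_j$ defines a partition $b$ with $\#b\geq2$, and the quantities $|y^\alpha|$, $\alpha\not\subset b$, are bounded from below nearby. We choose finitely many flat bump functions $\phi_l$, supported in such neighborhoods, so that the sets $\{\phi_l=1\}$ cover the support of $f$. Then we set $\chi_l=f\phi_l\prod_{k<l}(1-\phi_k)$.
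\end{proof}

The main estimate of this section is the following.

\begin{proposition}\label{cross}
Let $\chi\in C_0^\infty(Y)$ be flat, and let $H,H'$ be two operators of the form \eqref{H}, with the same $H_0$, that satisfy \eqref{V}. Assume $\rho,E\geq1$, $\lambda\leq E$, and $\e,\e'\geq\rho^{-2}$. Then, for $u,v\in W^{2,2}$,
\begin{equation}\label{crossest}
\begin{split}
&|\langle[H_0,\chi(y/\rho)]u,v\rangle|\\
&\qquad\leq C_\chi[\log(2\rho^2E)]^2\,\frac{\|(H-\lambda-i\e)u\|}{\sqrt\e}\cdot\frac{\|(H'-\lambda-i\e')v\|}{\sqrt{\e'}}.
\end{split}
\end{equation}
\end{proposition}

Let $M=2\rho^2E$. We replace $x$ by $\rho x$ and multiply $H,H',\lambda,\e,\e'$ by $\rho^2$. It then suffices to prove \eqref{crossest} for the function $\chi(y)$, with the factor $(\log M)^2$, under the assumptions
\[
\e,\e'\geq1,\qquad\lambda\leq M,\qquad|V_{ij}(x)|\leq C_0\min(M,|x|^{-2}).
\]
We normalize $u$ and $v$ so that both fractions in \eqref{crossest} are equal to $1$. Then
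\begin{equation}\label{apriori}
\|u\|\leq1,\qquad\|(H-\lambda)u\|\,\|u\|\leq1,\qquad\|u\|_{W^{1,2}}^2\leq CM,
\end{equation}
and the same holds for $v$ and $H'$.

Let $g$ be the function of Lemma \ref{graf} that corresponds to the flatness constant of $\chi$, and let
\[
A=-i\big(\nabla g\cdot\nabla+\tfrac12\Delta g\big),\qquad R_\mu=(A+i\mu)^{-1}.
\]
The operator $A$ generates the unitary group defined by the flow of $\nabla g$. This group acts on $W^{1,2}$ and $W^{2,2}$ with norm at most $Ce^{C|s|}$. So $R_\mu$ has norm at most $C/|\mu|$ on these spaces, for $|\mu|\geq C_1$.

Let $\cK$ be the space $W^{1,2}$ with the Hilbert norm
\[
\|w\|_\cK^2=\int G[\nabla w]\,dx+\|w\|^2,\qquad G=g''+M^{-1}I.
\]
For $w\in W^{2,2}$, integration by parts gives
\[
2\Re\langle iAw,w\rangle_\cK=\int(2Gg''-\nabla g\cdot\nabla G)[\nabla w]\,dx+\Re\int w\,(G\nabla\Delta g)\cdot\nabla\overline w\,dx.
\]
Since $Gg''\leq CG$, the bound \eqref{loglip} shows that
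\begin{equation}\label{almost}
|\Im\langle Aw,w\rangle_\cK|\leq K\|w\|_\cK^2,\qquad K=C(\log M)^2.
\end{equation}
We may assume $K\geq\max(1,C_1)$.

\begin{lemma}\label{smooth}
If $\Lambda\geq16K$ then $\|R_\Lambda u\|_\cK\leq C\Lambda^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{smooth}]
Let $H^c$ be obtained from $H$ by multiplying each potential $V_\alpha$ by $\mathbf 1_{\{|y^\alpha|\leq r\}}$. Then $\|H-H^c\|\leq C$. The flow of $\nabla g$ preserves $y^\alpha$ in the set $\{|y^\alpha|\leq r\}$, so the truncated potentials commute with $e^{isA}$. Therefore $i[H^c,A]=i[H_0,A]$ is the form
\[
Q(w,w')=2\int(g''\nabla w)\cdot\nabla\overline{w'}\,dx-\tfrac12\int(\Delta^2g)\,w\overline{w'}\,dx,
\]
and $\langle i[H^c,R_\mu]u,u\rangle=-Q(R_\mu u,R_{-\mu}u)$. Since
\[
\arctan(A/\Lambda)=\tfrac12\int_\Lambda^\infty(R_\mu+R_{-\mu})\,d\mu
\]
has norm at most $\pi/2$, it follows from \eqref{apriori} that
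\[
\Big|\Re\int_\Lambda^\infty Q(R_\mu u,R_{-\mu}u)\,d\mu\Big|\leq\pi\|(H^c-\lambda)u\|\,\|u\|\leq C.
\]
Also, $Q(R_\mu u,R_{-\mu}u)$ differs from $2\langle R_\mu u,R_{-\mu}u\rangle_\cK$ by at most
\[
C\mu^{-2}\big(M^{-1}\|u\|_{W^{1,2}}^2+\|u\|^2\big)\leq C\mu^{-2}.
\]
Thus
\begin{equation}\label{int}
\Big|\Re\int_\Lambda^\infty\langle R_\mu u,R_{-\mu}u\rangle_\cK\,d\mu\Big|\leq C.
\end{equation}

We now regard $iA$ as the generator of the group $e^{isA}$ on $\cK$. The space $W^{2,2}$ is a core for it. By \eqref{almost}, $A=A_0+iB$, where $A_0$ is symmetric on $\cK$ and $\|B\|_{\cK\to\cK}\leq K$. The operator $A_0$ is self-adjoint, since $A_0\pm i\mu$ is onto for large $\mu$. Let
\[
R^0_\mu=(A_0+i\mu)^{-1},\qquad f(\mu)=\|R^0_\mu u\|_\cK^2=\|R^0_{-\mu}u\|_\cK^2.
\]
For real $a$ we have $-\Re\int_\Lambda^\infty(a+i\mu)^{-2}d\mu=\Lambda/(a^2+\Lambda^2)$. So the spectral theorem gives
\[
-\Re\int_\Lambda^\infty\langle R^0_\mu u,R^0_{-\mu}u\rangle_\cK\,d\mu=\Lambda f(\Lambda).
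\]
The identity $R_{\pm\mu}=(1+iR^0_{\pm\mu}B)^{-1}R^0_{\pm\mu}$ shows that
\begin{equation}\label{pert}
\|R_{\pm\mu}u-R^0_{\pm\mu}u\|_\cK\leq2K\mu^{-1}f(\mu)^{1/2},\qquad\mu\geq16K.
\end{equation}
Using \eqref{int}, we obtain
\[
\Lambda f(\Lambda)\leq C+8K\int_\Lambda^\infty f(\mu)\,\frac{d\mu}\mu.
\]
The quantity $F=\sup_{\Lambda\geq16K}\Lambda f(\Lambda)$ is finite, because $f(\mu)\leq\mu^{-2}\|u\|_\cK^2$. The last inequality gives $F\leq C+F/2$, and the lemma follows from \eqref{pert}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cross}]
Let $\Omega$ be the support of $\chi$ in $\R^{Nd}$. By \eqref{hess},
\[
\|Aw\|_{L^2(\Omega)}+\|[H_0,\chi]w\|\leq C\|w\|_\cK.
\]
The operator $[H_0,\chi]$ is antisymmetric and its coefficients are supported in $\Omega$, so
\begin{equation}\label{two}
|\langle[H_0,\chi]w,w'\rangle|\leq C\min\big(\|w\|_\cK\|w'\|_{L^2(\Omega)},\ \|w\|_{L^2(\Omega)}\|w'\|_\cK\big).
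\end{equation}
Let $\Lambda_j=2^j\cdot16K$, and let $J$ be the least integer with $2^J\geq M$. We define $\Theta_{-1}=0$, $\Theta_j=i\Lambda_jR_{\Lambda_j}$ for $0\leq j<J$, and $\Theta_J=1$. Notice that $1-\Theta_j=AR_{\Lambda_j}$ for $0\leq j<J$. Lemma \ref{smooth}, together with \eqref{apriori} for the extreme values of $j$, gives
\[
\|\Theta_ju\|_\cK\leq CK^{1/2}2^{j/2},\qquad\|(1-\Theta_j)u\|_{L^2(\Omega)}\leq C2^{-j/2}.
\]
Thus $u=\sum_{j=0}^Ju_j$, where $u_j=(\Theta_j-\Theta_{j-1})u$ satisfies
\[
\|u_j\|_\cK\leq CK^{1/2}2^{j/2},\qquad\|u_j\|_{L^2(\Omega)}\leq C2^{-j/2}.
\]
Since $A$ and $\cK$ do not depend on the potentials, $v$ has a decomposition with the same properties. By \eqref{two},
\[
|\langle[H_0,\chi]u,v\rangle|\leq CK^{1/2}\sum_{j,k=0}^J2^{-|j-k|/2}\leq C(\log M)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{logthm}}\label{prooflog}

Let $p_0=2d/(d-2)$ and $Z=L^2(\R;X_{p_0})$. In this section $\|\cdot\|$ is the norm of $L^2(\R\times\R^{Nd})$, and we consider on this space the self-adjoint operator $\cL=H-i\partial_t$. In the representation $u(t)=\int e^{-it\lambda}\widehat u(\lambda)\,d\lambda$ it acts as $H-\lambda$.

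For $E\geq1$ let $\Pi_E$ be the Fourier multiplier $\mathbf 1_{\{\lambda\leq E\}}$, and let $\cH_E$ be the intersection of its range with the domain of $\cL$. This space does not depend on the potentials. For $u\in\cH_E$,
\begin{equation}\label{energy}
\|u\|_{L^2W^{1,2}}^2\leq\langle|\cL|u,u\rangle+CE\|u\|^2.
\end{equation}
The operators $\Pi_E$ are uniformly bounded on $Z$, since the Hilbert transform is bounded on $L^2(\R;L^{p_0}L^2)$, see \cite{BCP}. For $\e>0$ we define
\[
\|u\|_{\cL,\e}=\e^{-1/2}\|(\cL-i\e)u\|,\qquad L=\log(2+E+\e^{-1}).
\]

\begin{proposition}\label{space}
For any $E\geq1$, $\e>0$, and $u\in\cH_E$,
\begin{equation}\label{spaceest}
\|u\|_Z\leq CL^{6(N-1)}\|u\|_{\cL,\e}.
\end{equation}
\end{proposition}

This implies Theorem \ref{logthm}. Indeed, let $\phi$ be a Schwartz function with $\widehat\phi$ supported in $[-1,1]$ and $|\phi|\geq1$ on $[0,1]$. The function $u=\phi(t/T)e^{-itH}\psi$ belongs to $\cH_{E+1}$, and $\|u\|_{\cL,1/T}\leq C\|\psi\|_{L^2}$. So \eqref{logest} holds for $(q,p)=(2,p_0)$. The other admissible pairs follow from H\"older's inequality and the conservation of the $L^2$ norm.

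We turn to the proof of Proposition \ref{space}. Let $\cL_0=H_0-i\partial_t$. If we write $u=\int e^{-it\tau}e^{-itH_0}\phi_\tau\,d\tau$, then \eqref{free} and the Cauchy--Schwarz inequality give
\[
\|u\|_Z\leq C\int\|\phi_\tau\|_{L^2}\,d\tau\leq C\|u\|_{\cL_0,\e}.
\]
This proves the case $N=1$. Since the potentials are bounded, it also shows that
\begin{equation}\label{large}
\|u\|_Z\leq C\|u\|_{\cL,\e}\qquad\text{for }\e\geq1.
\end{equation}
From now on we assume that $N\geq2$, that $\e\leq1$, and that the proposition holds for fewer particles. Let $a=6(N-2)$.

\begin{lemma}\label{convert}
Let $\mathcal N$ be a seminorm on $\cH_E$ such that $\mathcal N(v)\leq B\|v\|_{L^2W^{1,2}}$, and $\mathcal N(v)\leq B\|v\|_{\cL,\e'}$ for all $\e'\geq\e$. Then
\[
\mathcal N(v)\leq CBL\,\|\,|\cL-i\e|^{1/2}v\|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{convert}]
We decompose $v$ using the spectral projections of $\cL$. On the part where $|\cL|>E$ we use the first assumption and \eqref{energy}. The rest is a sum of $O(L)$ parts on which $|\cL-i\e|\approx\e'$, with dyadic $\e'\geq\e$. On each of them $\|v\|_{\cL,\e'}\approx\|\,|\cL-i\e|^{1/2}v\|$.
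\end{proof}

We first estimate $u$ in the region where the system is large compared to $\e^{-1/2}$.

\begin{lemma}\label{exterior}
If $u\in\cH_E$ then $\|(1-\chi_0(\sqrt\e\,y))u\|_Z\leq CL^{a+5}\|u\|_{\cL,\e}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{exterior}]
Let $b$ be a partition with $\#b\geq2$. Let $H_b$ be obtained from $H$ by omitting the potentials $V_\alpha$ with $\alpha\not\subset b$, and let $\cL_b=H_b-i\partial_t$. Then $H_b=H^{(1)}\otimes1+1\otimes H^{(2)}$, where $H^{(1)}$ is the Hamiltonian of the cluster of the first particle, and $H^{(2)}\geq-C$ acts on the remaining particles.

We represent $H^{(2)}$ as multiplication by a function $h(\omega)$. For $v\in\cH_E$, the function $e^{ith(\omega)}v(t,\cdot,\omega)$ has time frequencies $\lambda\leq E+C$, and we apply to it the induction hypothesis for $H^{(1)}$. Integrating in $\omega$ and using Minkowski's inequality, we get $\|v\|_Z\leq CL^a\|v\|_{\cL_b,\e'}$ for all $\e'\geq\e$. Also $\|v\|_Z\leq C\|v\|_{L^2W^{1,2}}$, by the Sobolev inequality in $x_1$. So, by Lemma \ref{convert},
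\begin{equation}\label{ind}
\|v\|_Z\leq CL^{a+1}\big\||\cL_b-i\e|^{-1/2}(\cL_b-i\e)v\big\|.
\end{equation}

Assume $\|u\|_{\cL,\e}=1$, so that $\|u\|\leq\e^{-1/2}$. By Lemma \ref{partition},
\[
1-\chi_0(\sqrt\e\,y)=\sum_{j\geq0}\sum_{l=1}^n\chi_{j,l},\qquad\chi_{j,l}=\chi_l(y/\rho_j),\qquad\rho_j=2^j\e^{-1/2}.
\]
With $b=b_l$ we have
\[
(\cL_b-i\e)\chi_{j,l}u=\chi_{j,l}(\cL-i\e)u+(H_b-H)\chi_{j,l}u+[H_0,\chi_{j,l}]u.
\]
On the support of $\chi_{j,l}$, the assumption \eqref{V} gives $|H_b-H|\leq C\rho_j^{-2}\leq C\e$. By \eqref{ind}, $\|\chi_{j,l}u\|_Z\leq CL^{a+1}(\beta_{j,l}+\gamma_{j,l})$, where
\begin{align*}
\beta_{j,l}&=\e^{-1/2}\|\chi_{j,l}(\cL-i\e)u\|+\e^{1/2}\|\chi_{j,l}u\|,\\
\gamma_{j,l}&=\big\||\cL_b-i\e|^{-1/2}[H_0,\chi_{j,l}]u\big\|.
\end{align*}
The supports of the functions $\chi_{j,l}$ have bounded overlap, so $\sum\beta_{j,l}^2\leq C$.

To estimate $\gamma_{j,l}$ we consider the seminorm $\mathcal N(v)=|\langle[H_0,\chi_{j,l}]u,v\rangle|$. Moving the commutator onto $v$, we get
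\[
\mathcal N(v)\leq C\rho_j^{-1}\|u\|\,\|v\|_{L^2W^{1,2}}\leq C\|v\|_{L^2W^{1,2}}.
\]
Proposition \ref{cross} with $H'=H_b$, integrated over $\lambda\leq E$, gives $\mathcal N(v)\leq C(L+j)^2\|v\|_{\cL_b,\e'}$ for all $\e'\geq\e$. Lemma \ref{convert} for $\cL_b$ and duality now show that $\gamma_{j,l}\leq CL(L+j)^2$. On the other hand, by \eqref{energy},
\[
\gamma_{j,l}\leq C\e^{-1/2}\rho_j^{-1}\|u\|_{L^2W^{1,2}}\leq C2^{-j}(E/\e)^{1/2}.
\]
We use the first bound for $j\leq CL$ and the second for larger $j$, and obtain $\sum\gamma_{j,l}^2\leq CL^7$. Finally, the bounded overlap and the triangle inequality in $L^{p_0/2}$ give
\[
\Big\|\sum_{j,l}\chi_{j,l}u\Big\|_Z^2\leq C\sum_{j,l}\|\chi_{j,l}u\|_Z^2\leq CL^{2a+9}.\qedhere
\]
\end{proof}

In the remaining region the center of mass controls the first particle.

\begin{lemma}\label{core}
If $\chi=\chi_0(y/\rho)$ and $|t|\geq\rho^2/2$, then
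\[
\|\chi e^{-itH}\chi\|_{X_{p_0'}\to X_{p_0}}\leq C|t|^{-1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{core}]
We have $H=-(2m)^{-1}\Delta_{\bar x}+h$, where $m=\sum m_i$ and $h$ is self-adjoint on $L^2(Y)$. In the coordinates $(x_1,y)$ we have $\bar x=x_1-y_1$, and $X_p=L^p_{x_1}L^2_y$ up to a constant factor. In these coordinates $\chi e^{-itH}\chi$ is convolution in $x_1$ with $(m/2\pi it)^{d/2}\mathcal U(w)$, where $\mathcal U(w)$ is the operator on $L^2(Y)$ with Schwartz kernel
\[
e^{im|w-y_1+y_1'|^2/2t}\,(\chi e^{-ith}\chi)(y,y').
\]
The exponential is the product of a unimodular function of $(w,y)$, a unimodular function of $(w,y')$, and $e^{-imy_1\cdot y_1'/t}$. We expand the last factor in its power series. Each monomial is a function of $y$ times a function of $y'$, and $|y_1|,|y_1'|\leq C\rho$ on the support of the kernel. So $\|\mathcal U(w)\|\leq Ce^{C\rho^2/|t|}\leq C$. Thus $\chi e^{-itH}\chi$ has norm at most $C|t|^{-d/2}$ from $X_1$ to $X_\infty$. The lemma follows by interpolation with the $L^2$ bound.
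\end{proof}

\begin{proof}[Proof of Proposition \ref{space}]
For $\delta>0$ let $G_\delta=\delta^{1/2}(\cL-i\delta)^{-1}\Pi_E$, and let
\[
S=\sup_{\delta\geq\e}\|G_\delta\|_{L^2\to Z}.
\]
We have to prove that $S\leq CL^{a+6}$. By \eqref{large}, $S$ is finite and the values $\delta\geq1$ contribute at most a constant.

Fix $\delta\in[\e,1]$ and a nonzero $\theta\in C_0^\infty(-1/2,1/2)$ with $\widehat\theta\geq0$. Let $1=\sum_{k\geq0}\eta_k(t)$ be a smooth dyadic partition of unity, with $\eta_0$ supported in $\{|t|\leq2\}$ and $\eta_k$ supported in $\{2^{k-1}\leq|t|\leq2^{k+1}\}$ for $k\geq1$. We define
\[
f_k(\tau)=\int e^{-it\tau}\eta_k(t)e^{-\delta|t|}\theta(\delta t)\,dt,\qquad T_k=f_k(\cL)\Pi_E.
\]
Only the $O(L)$ values of $k$ with $2^{-k}\geq\delta$ contribute. The sum $\sum f_k$ is the convolution of a Poisson kernel with a nonnegative approximate identity of width $\delta$, so $\sum f_k(\tau)\geq c\delta/(\tau^2+\delta^2)$. Therefore $G_\delta G_\delta^*\leq C\sum T_k$ as operators on $L^2$, and
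\begin{equation}\label{TT}
\|G_\delta\|_{L^2\to Z}^2\leq C\sum_k\|T_k\|_{Z^*\to Z}.
\end{equation}

Two integrations by parts give $|f_k(\tau)|\leq C2^{-k}/(\tau^2+4^{-k})$. Hence
\[
T_k=G_{2^{-k}}B_kG_{2^{-k}}^*,\qquad\|B_k\|_{L^2\to L^2}\leq C.
\]
In particular $\|T_0\|_{Z^*\to Z}\leq C$. For $k\geq1$ let $\chi=\chi_0(2^{-k/2}y)$ and write
\[
T_k=\Pi_E\,\chi f_k(\cL)\chi+(1-\chi)T_k+\chi T_k(1-\chi).
\]
By Lemma \ref{exterior}, with $2^{-k}$ in place of $\e$, the last two terms have norm at most $CL^{a+5}S$. Since $(e^{-is\cL}F)(t)=e^{-isH}F(t-s)$, Lemma \ref{core} and Young's inequality bound the norm of the first term by $C\int|\eta_k(s)|\,|s|^{-1}ds\leq C$. So \eqref{TT} gives $S^2\leq CL(1+L^{a+5}S)$, and $S\leq CL^{a+6}$.
\end{proof}

\section{Proof of Theorem \ref{decay}}\label{proofdecay}

By translation invariance and complex conjugation, we may assume that $z=0$ and that $t$ is large and positive. We normalize $\|\psi\|_{W^{1,2}}+\|\,|x_1|\psi\|_{L^2}=1$, and let
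\[
\rho_0=t^\gamma,\qquad\rho_{k+1}=\rho_k^{11},\qquad0\leq k\leq N-1.
\]
Let $\zeta\in C_0^\infty(\R^d)$ be equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. We may replace $\psi$ by $\zeta(x_1/\rho_0)\psi$, with an error $O(\rho_0^{-1})$ in $L^2$.

We first isolate a cluster around the first particle. For $0\leq k\leq N-1$ let $\zeta_k:\R^d\to[0,1]$ be a smooth function supported in $\{\rho_k<|x|<\rho_{k+1}\}$ and equal to $1$ in $\{2\rho_k\leq|x|\leq\rho_{k+1}/2\}$, with $|\nabla\zeta_k|\leq C$. Let $\beta_k=\prod_{j\geq2}(1-\zeta_k(x_j))$. There are $N$ disjoint annuli and only $N-1$ other particles, so at each point one of the functions $\beta_k$ is equal to $1$. Hence
\[
1=\sum_{k=0}^{N-1}\beta_k\prod_{l<k}(1-\beta_l).
\]
The support of $\beta_k$ splits into separated pieces, according to which particles lie in the ball of radius $2\rho_k$. Therefore $\zeta(x_1/\rho_0)\psi$ is a sum of $O(1)$ functions $\phi$ with the following properties. We have $\|\phi\|_{W^{1,2}}\leq C$, and there are $\rho\in[t^\gamma,t^{1/11}]$ and a set $J\ni1$ such that, on the support of $\phi$,
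\begin{equation}\label{gap}
|x_i|\leq2\rho\ \text{ for }i\in J,\qquad|x_j|\geq\rho^{11}/2\ \text{ for }j\notin J.
\end{equation}
It suffices to prove that $\|\mathbf 1_{\{|x_1-z'|\leq1\}}e^{-itH}\phi\|_{L^2}\leq C\rho^{-1}$.

Let $H_J$ be obtained from $H$ by omitting the interactions between $J$ and its complement. Let $w\in\R^d$ be the center of mass of $J$, and let $x'$ consist of the relative coordinates within $J$ and the positions of the other particles. Then $H_J=-c\Delta_w+h'$, where $h'$ acts on $x'$. The function $e^{-ish'}\phi$ is still supported in $\{|w|\leq2\rho\}$. Define $p\in(2,\infty]$ by $1/p=1/2-3/(2d)$. For fixed $x'$, the free $L^{p'}\to L^p$ estimate and H\"older's inequality give
\[
\|(e^{-isH_J}\phi)(\cdot,x')\|_{L^p_w}\leq C(\rho/s)^{3/2}\|(e^{-ish'}\phi)(\cdot,x')\|_{L^2_w}.
\]
Consequently, for any $W\in L^{2d/3}(\R^d)$ and any affine map $\ell$,
\begin{equation}\label{onesided}
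\|W(w+\ell(x'))e^{-isH_J}\phi\|_{L^2}\leq C\|W\|_{L^{2d/3}}(\rho/s)^{3/2},\qquad s>0.
\end{equation}
This applies to $\mathbf 1_{\{|x_1-z'|\leq1\}}$. By \eqref{V}, it also applies to $V_{ij}(x_i-x_j)$ when exactly one of $i,j$ belongs to $J$.

For such a pair and small $s$ we need a different bound. Let $\widetilde\zeta=\zeta(8(x_i-x_j)/\rho^{11})$. By \eqref{gap}, $\widetilde\zeta\phi=0$. The group $e^{-isH_J}$ is uniformly bounded on $W^{1,2}$, so
\[
\|\widetilde\zeta e^{-isH_J}\phi\|_{L^2}\leq\int_0^s\|[H_0,\widetilde\zeta]e^{-is'H_J}\phi\|_{L^2}\,ds'\leq Cs\rho^{-11}.
\]
Using \eqref{V} where $\widetilde\zeta\neq1$, we get $\|V_{ij}e^{-isH_J}\phi\|_{L^2}\leq C(s\rho^{-11}+\rho^{-22})$. By Duhamel's formula and \eqref{onesided},
\begin{align*}
\|e^{-itH}\phi-e^{-itH_J}\phi\|_{L^2}&\leq C\int_0^{\rho^5}(s\rho^{-11}+\rho^{-22})\,ds+C\int_{\rho^5}^\infty(\rho/s)^{3/2}ds\\
&\leq C\rho^{-1}.
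\end{align*}
Finally, \eqref{onesided} gives $\|\mathbf 1_{\{|x_1-z'|\leq1\}}e^{-itH_J}\phi\|_{L^2}\leq C(\rho/t)^{3/2}\leq C\rho^{-1}$. The theorem follows.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $P=-i\sum_j\nabla_{x_j}$ be the total momentum. It commutes with $H$, and there is a constant $c_0$ such that $H+c_0\geq1+c|P|^2$. In the coordinates $(x_1,x_2-x_1,\ldots,x_N-x_1)$ the norms of the spaces $X_p$ are unchanged and $P=-i\nabla_{x_1}$. So functions of $P$ act on $X_p$ by convolution in $x_1$.

For $E\geq1$ we define
\[
G=E(H+c_0+E)^{-1},\qquad B=\theta(P/\sqrt E)\,G,
\]
where $\theta\in C_0^\infty(\R^d)$ is real and equal to $1$ on a large ball. If $\psi$ is in the range of $\mathbf 1_{(-\infty,E]}(H)$, then $\psi=B\psi'$ with $\|\psi'\|_{L^2}\leq C\|\psi\|_{L^2}$.

\begin{lemma}\label{twobounds}
(a) If $(q_1,p_1)$ is admissible and $I$ is an interval with $|I|\geq1$, then
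\[
\|e^{-itH}B\psi\|_{L^{q_1}(I;X_{p_1})}\leq C[\log(2+|I|E)]^{6N}\|\psi\|_{L^2}.
\]

(b) For any $t\in\R$, $\|Be^{-itH}B\|_{X_1\to X_\infty}\leq CE^d\langle t\rangle^{-\gamma}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{twobounds}]
For (a) we decompose $\psi$ into the parts where $H\leq E$ and where $2^{l-1}E<H\leq2^lE$, $l\geq1$. On the latter $B$ has norm at most $C2^{-l}$. We apply Theorem \ref{logthm} to each part and sum.

For (b) we tile $\R^d$ by cubes $D$ of diameter $1$, and let $\mathbf 1_D=\mathbf 1_D(x_1)$. By Minkowski's inequality,
\[
\sum_D\|\mathbf 1_D\theta(P/\sqrt E)f\|_{L^2}\leq CE^{d/4}\|f\|_{X_1}.
\]
In view of this bound and its dual, it suffices to prove that
\[
\|\mathbf 1_{D'}e^{-itH}G^2\mathbf 1_D\|_{L^2\to L^2}\leq CE^{1/2}\langle t\rangle^{-\gamma}
\]
for any two cubes. We have $\|G\|_{L^2\to W^{1,2}}\leq CE^{1/2}$. The operator $[x_1,G]=E^{-1}G[H_0,x_1]G$ is therefore bounded on $L^2$, uniformly in $E$. So the desired bound follows from Theorem \ref{decay}, with $z\in D$, $z'\in D'$, and $\psi=G^2\mathbf 1_Df$.
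\end{proof}

With $\eta_k$ as in Section \ref{prooflog}, let
\[
\mathcal T_kF(t)=\int\eta_k(t-s)\,Be^{-i(t-s)H}BF(s)\,ds.
\]
We divide $\R$ into intervals of length $2^k$, each of which interacts with $O(1)$ others. We also expand $\eta_k(t-s)$ as a Fourier integral, noting that $\|\widehat{\eta_k}\|_{L^1}\leq C$. Since $q_1'\leq q_1$, Lemma \ref{twobounds}(a) and its dual give
\begin{equation}\label{T1}
\|\mathcal T_k\|_{L^{q_1'}X_{p_1'}\to L^{q_1}X_{p_1}}\leq C[\log(2+2^kE)]^{12N}
\end{equation}
for admissible $(q_1,p_1)$. By Lemma \ref{twobounds}(b),
\begin{equation}\label{T2}
\|\mathcal T_k\|_{L^1X_1\to L^\infty X_\infty}\leq CE^d2^{-\gamma k}.
\end{equation}

Let $q,p,\sigma$ be as in the theorem, and $\sigma_0=\sigma(q,p)$. We fix $\vartheta\in(0,1/(2d)]$ so small that
\[
q_1:=(1-\vartheta)q\geq2,\qquad\vartheta d/2\leq\sigma_0,\qquad\sigma_0+4d\vartheta\leq\sigma.
\]
Let $(q_1,p_1)$ be admissible and $\widetilde p=p_1/(1-\vartheta)$. Interpolation between \eqref{T1} and \eqref{T2} gives
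\[
\sum_{k\geq0}\|\mathcal T_k\|_{L^{q'}X_{\widetilde p'}\to L^qX_{\widetilde p}}\leq CE^{d\vartheta}\sum_{k\geq0}2^{-\gamma\vartheta k}[\log(2+2^kE)]^{12N}\leq CE^{2d\vartheta}.
\]
The operator $\sum\mathcal T_k$ is $\mathcal S\mathcal S^*$, where $\mathcal S\psi=e^{-itH}B\psi$. Hence
\[
\|e^{-itH}\psi\|_{L^q(\R;X_{\widetilde p})}\leq CE^{d\vartheta}\|\psi\|_{L^2}
\]
for $\psi$ in the range of $\mathbf 1_{(-\infty,E]}(H)$. Summing over dyadic energies we obtain, for general $\psi$,
\begin{equation}\label{near}
\|e^{-itH}\psi\|_{L^q(\R;X_{\widetilde p})}\leq C\|(H+c_0)^{2d\vartheta}\psi\|_{L^2}\leq C\|\psi\|_{W^{4d\vartheta,2}}.
\end{equation}
Finally, $d/\widetilde p-d/p=\sigma_0-\vartheta d/2\in[0,\sigma_0)$. By Young's inequality, $\langle P\rangle^{-\sigma_0}$ is bounded from $X_{\widetilde p}$ to $X_p$. The bound \eqref{mainest} follows by applying \eqref{near} to $\langle P\rangle^{\sigma_0}\psi$.

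\section{Examples of slowly decaying potentials}\label{examples}

It remains to prove Proposition \ref{example}. We now write $w=(x_1+x_2)/2$ and $y=(x_1-x_2)/2\in\R^d$, so that
\[
x_1=w+y,\qquad H=-\Delta_w-\Delta_y+W(y),\qquad W(y)=V_{12}(2y).
\]
We use a periodic medium in which the relative motion has effective mass opposite to the mass of the center. For the Floquet theory below, see \cite[Section XIII.16]{RS}.

Let $e(k)$ be the lowest band function of $-\partial^2+\beta\cos(\cdot)$ on $\R$, where $\beta\neq0$. It is smooth and $e'(1/2)=0$, since the first gap is open. As $\beta\to0$ it converges to $k^2$, with derivatives, on compact subsets of $(-1/2,1/2)$. So for small $\beta$ we have $e''(0)>0$, while $e''<-2$ somewhere in $(2/5,1/2)$. We fix $\beta$ and $k_0\in(0,1/2)$ with $e''(k_0)=-2$.

Let $U(y)=\beta\sum_{l=1}^d\cos y^{(l)}$, where $y^{(l)}$ are the coordinates of $y$, and $\mathbf k=(k_0,\ldots,k_0)$. For $k$ near $\mathbf k$, the operator $-\Delta_y+U$ has normalized Bloch waves $e^{ik\cdot y}\phi_k(y)$, with $\phi_k$ periodic and smooth in $(k,y)$. Their energies satisfy, for some $v\in\R^d$,
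\begin{equation}\label{band}
\mathcal E(\mathbf k+\xi)=\mathcal E(\mathbf k)+v\cdot\xi-|\xi|^2+O(|\xi|^3).
\end{equation}
Let $\zeta$ be the cutoff of Section \ref{proofdecay}. For small $\kappa>0$ we define
\[
u_\kappa=\kappa^{-3d/2}\iint\zeta(\xi/\kappa)\zeta(\eta/\kappa^2)\,e^{i\xi\cdot w+ik\cdot y-it(|\xi|^2+\mathcal E(k))}\phi_k(y)\,d\xi d\eta,
\]
where $k=\mathbf k+\xi+\eta$. This function solves the Schr\"odinger equation with $W=U$. By Plancherel's theorem in $w$ and for the Bloch transform in $y$, its $L^2$ norm is a positive constant independent of $\kappa$ and $t$. Each of its Sobolev norms is bounded uniformly in $\kappa$.

By \eqref{band}, up to terms independent of $\xi$ and $\eta$, the phase is
\[
\xi\cdot(x_1-tv)+\eta\cdot(y-tv)+t\big(2\xi\cdot\eta+|\eta|^2+O(|\xi+\eta|^3)\big).
\]
The terms $|\xi|^2$ have cancelled. If $0\leq t\leq\kappa^{-3}$, the last term is bounded together with all its derivatives in the variables $\xi/\kappa$ and $\eta/\kappa^2$. Integration by parts gives, for these $t$ and any $n$,
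\begin{equation}\label{packet}
|u_\kappa|\leq C_n\kappa^{3d/2}\langle\kappa(x_1-tv)\rangle^{-n}\langle\kappa^2(y-tv)\rangle^{-n}.
\end{equation}
So a fixed fraction of the mass stays in the set $\{|x_1-tv|\leq C/\kappa\}$ for a time $\kappa^{-3}$, instead of the free time $\kappa^{-2}$.

We now rescale and truncate. For a sequence $\kappa_j\to0$ let
\[
\ell_j=\kappa_j^{-4\mu/(2-\mu)},\qquad D_j=\ell_j\kappa_j^{-4},\qquad T_j=\ell_j^2\kappa_j^{-3}.
\]
Then $\ell_j^{-2}=D_j^{-\mu}$ and $\kappa_j^{-1}=T_j^\delta$. We choose $\kappa_j$ so that $D_{j+1}\geq4D_j$, and points $z_j$ with $|z_j|=4D_j$. Let
\[
U_j(y)=\ell_j^{-2}U((y-z_j)/\ell_j),\qquad W(y)=\sum_jU_j(y)\,\zeta((y-z_j)/D_j).
\]
The terms of this sum are supported in the disjoint annuli $\{2D_j\leq|y|\leq6D_j\}$. So $W$ is smooth and $|W(y)|\leq C\langle y\rangle^{-\mu}$.

The function
\[
u^j(t,w,y)=\ell_j^{-d}u_{\kappa_j}\big(t/\ell_j^2,\,w/\ell_j,\,(y-z_j)/\ell_j\big)
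\]
solves the equation with potential $U_j$, and $\psi_j=u^j(0)$ is bounded in every Sobolev space. The function $W-U_j$ is bounded uniformly in $j$ and vanishes for $|y-z_j|\leq D_j$. By \eqref{packet}, $\|(W-U_j)u^j(t)\|_{L^2}\leq C_n\kappa_j^n$ for all $n$ and $t\in[0,T_j]$. Duhamel's formula shows that $\|e^{-itH}\psi_j-u^j(t)\|_{L^2}\to0$, uniformly for $t\in[0,T_j]$.

Thus, for large $j$ and each $t\in[0,T_j]$, a fixed fraction of the mass of $e^{-itH}\psi_j$ lies where $x_1$ belongs to a ball of radius $C\ell_j/\kappa_j$. By H\"older's inequality,
\begin{align*}
\|e^{-itH}\psi_j\|_{L^q([0,T_j];X_p)}&\geq c\,T_j^{1/q}(\ell_j/\kappa_j)^{-d/2+d/p}\\
&=c\,\kappa_j^{-1/q}(\ell_j/\kappa_j)^{-\sigma(q,p)}.
\end{align*}
Since $\ell_j/\kappa_j\leq T_j^{1/2}$, this proves \eqref{lower}, after we discard finitely many $j$.

The bound \eqref{lower} contradicts \eqref{mainest} when $\sigma(q,p)<2\delta/q$. It also contradicts \eqref{logest} for admissible pairs with $q<\infty$, because summing \eqref{logest} over dyadic energies would bound the left-hand side of \eqref{lower} by $C[\log(2+T_j)]^{6N}\|\psi_j\|_{W^{1,2}}$.

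\end{document}
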